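\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cof}{cof}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The planar least gradient problem with several loads]{The planar least gradient problem and Free Material Design with several loads}
\author{Claude}
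\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the planar Free Material Design problem for a conductor with $m$ loads. It is a least gradient problem for $\R^m$-valued maps. For one load the optimal design is the transport density, which is known to be as integrable as the load. We show that an integrable optimal design exists for all smooth loads if and only if $m\le2$. For two loads it exists whenever the loads have bounded variation, and it obeys a logarithmic bound which is sharp even for smooth loads. It may fail to exist for H\"older continuous loads. Three smooth loads can force material to concentrate on a segment.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the planar problem
\begin{equation}\label{flux}
\inf\Big\{\int_{\R^2}|P|_*\,dx:\ P\in L^1(\R^2;\R^{m\times2}),\ -\di P=f\Big\},
\end{equation}
where $f=(f_1,\dots,f_m)$ is integrable, has compact support and has zero mean. The divergence acts on rows, and $|P|_*$ is the nuclear norm, i.e. the sum of the singular values.

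This is the flux formulation of the Free Material Design (FMD) problem for a conductor with $m$ loads,
\begin{equation}\label{fmd}
\min\{\mathcal C(A):\ A\ge0,\ \tr A(\R^2)=1\}.
\end{equation}
Here the conductivity $A$ is a measure with values in symmetric matrices, and
$$
\mathcal C(A)=\sum_{i=1}^m\ \sup_{v_i\in C_c^\infty}\Big(2\int f_iv_i\,dx-\int\nabla v_i\otimes\nabla v_i:dA\Big)
$$
is the total compliance. G\'orny, Rybka and Sabra \cite{GRS} observed that a rotation by $\pi/2$ turns the flux problem for one load into a least gradient problem. Applied to each row, it turns \eqref{flux} into
\begin{equation}\label{lg}
\inf\Big\{\int_{\R^2}|Du+F|_*\,dx:\ u\in W^{1,1}_{loc}(\R^2;\R^m)\Big\},
\end{equation}
where $F$ is the rotation of one fixed admissible flux.

These problems are solvable in spaces of measures. We ask whether the infimum in \eqref{flux}, equivalently in \eqref{lg}, is attained. This is the same as asking whether an optimal design can be made of a material with a density. For $m=1$ the answer is known to be yes. We settle the question for every $m$, as follows.

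1) For $m=2$ the infimum is attained for every $f\in BV$. Moreover, there is a solution whose mass on any small set $U$ is at most $C/\log(1/|U|)$. This is Theorem \ref{t:two}, our main existence result.

2) For $m\ge3$ it need not be attained, even if $f\in C^\infty$. In Theorem \ref{t:three} we construct smooth loads whose only optimal flux charges a segment.

3) The result for $m=2$ is sharp. By Theorem \ref{t:log}, the logarithmic bound cannot be improved for $f\in C^\infty$, so there may be no solution in any $L^p$ with $p>1$. By Theorem \ref{t:holder}, there may be no solution in $L^1$ when $f\in C^{0,\alpha}$ for all $\alpha<1$.

Section \ref{s:rel} explains the relation between \eqref{flux} and \eqref{fmd} and collects the facts about calibrations which we need.

The scalar least gradient problem has a large literature, see \cite{SWZ} and the monograph \cite{GM}. For $m=1$, \eqref{flux} is Beckmann's problem, and $|P|$ is the Monge--Kantorovich transport density, see \cite{BB}. It is unique and absolutely continuous when $f\in L^1$, \cite{Amb}, \cite{FM}. It belongs to $L^p$ when $f$ does, for $1\le p\le\infty$, \cite{DP}, \cite{DEP}, \cite{San}. Dweik and Santambrogio \cite{DS} proved such bounds for boundary loads and $p\le 2$. Through \cite{GRS} they deduced Sobolev regularity of planar functions of least gradient.

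A design which is optimal for one load conducts in only one direction at each point, so it is natural to prescribe several loads. For FMD with several loads see \cite{BKNZ}, and for its formulation in measures see \cite{BL}. The relaxation of \eqref{flux} is also the optimal transport of vector measures studied by Ciosmak \cite{Cio}. He showed that the mass balance along transport rays, which underlies the scalar theory, fails for $m\ge2$. We do not know of an earlier result on absolute continuity for this problem with $m\ge2$.

Our existence proof uses neither rays nor level sets. We replace the plane by a large round sphere, and the nuclear norm by the rescaled area of a graph of codimension two. In this limit the area-decreasing condition forces $P$ to be close to rank one. The two K\"ahler angles of the graph satisfy scalar elliptic equations. The curvature of the sphere makes the approximate problem solvable, and it drops out of the final estimate. The use of K\"ahler angles and positive curvature to preserve the area-decreasing condition goes back to Wang \cite{Wang} and Tsui and Wang \cite{TW}. For the convexity of the area integrand in this range see \cite{LW}. The new points are the treatment of the source and an estimate which survives the rescaling.

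We do not treat elasticity, or two loads in dimension three and higher.

\section{Optimal fluxes, optimal designs and short maps}\label{s:rel}

We call a finite $\R^{m\times2}$-valued measure $P$ on $\R^2$ \emph{admissible} if $-\di P=f$. We write $|P|_*$ for its variation with respect to the nuclear norm, and consider
\begin{equation}\label{rel}
\cE(f)=\min\{|P|_*(\R^2):\ P\text{ is admissible}\}.
\end{equation}
The dual of $|\cdot|_*$ is the operator norm $\|\cdot\|$. The Euclidean norm is $|\cdot|$. A cutoff argument shows that an admissible $P$ satisfies
\begin{equation}\label{weak}
\int D\phi:dP=\int f\cdot\phi\,dx
\end{equation}
for every smooth $\phi$ with bounded gradient. The following facts are standard, compare \cite{BB}, \cite{BL}, \cite{Cio}. We include the short proof.

\begin{proposition}\label{p:rel}
Let $f\ne0$.

(a) The minimum in \eqref{rel} is attained and equals the infimum in \eqref{flux}.

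(b) Every solution to \eqref{rel} is supported in the convex hull of $\supp f$.

(c) The value of \eqref{fmd} is $\cE(f)^2$. The measures $\tr A$, where $A$ solves \eqref{fmd}, are exactly the measures $|P|_*/\cE(f)$, where $P$ solves \eqref{rel}.
\end{proposition}

\begin{proof}
(a) Transport along segments from the origin gives an admissible measure, so $\cE(f)\le\int|x||f|\,dx$. The direct method gives a solution $P$. A mollifier $\varrho_\delta$ supported in $B_\delta$ differs from the Dirac mass by the divergence of a field with $L^1$ norm at most $\delta$. Hence $P*\varrho_\delta$ becomes admissible after a correction whose $L^1$ norm is at most $\delta\|f\|_{L^1}$.

(b) Let $B$ be a closed disc containing $\supp f$. Take a smooth bounded map $\Phi:\R^2\to\R^2$ which is the identity on $B$ and has $\|D\Phi\|<1$ outside $B$. The formula $\int G:dP'=\int (G\circ\Phi)D\Phi:dP$ defines an admissible $P'$ of mass at most $\int\|D\Phi\|\,d|P|_*$. So a solution is supported in every such $B$.

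(c) Write $A=A_0\mu$ with $\mu=\tr A$. By the Riesz representation theorem,
$$
\mathcal C(A)=\min\Big\{\int|G|^2d\mu:\ GA_0^{1/2}\mu\text{ is admissible}\Big\}.
$$
Since $|GA_0^{1/2}|_*\le|G|$, we get $\mathcal C(A)\ge\cE(f)^2$. In the case of equality, $P=GA_0^{1/2}\mu$ solves \eqref{rel} and $|P|_*=\cE(f)\mu$. Conversely, write a solution as $P=\cE(f)UA_0\mu$, where $\mu$ is a probability measure, $A_0\ge0$, $\tr A_0=1$ and $\|U\|\le1$. Then $G=\cE(f)UA_0^{1/2}$ shows that $A_0\mu$ is optimal.
\end{proof}

By (b), all our results hold without change in any convex design region containing the loads, for instance in a rectangle.

\begin{definition}
A map $v:\R^2\to\R^m$ is \emph{short} if it is $1$-Lipschitz, i.e. if
$$N_v:=I-Dv^TDv\ge0.$$
A short map \emph{calibrates} an admissible $P$ if $\int f\cdot v\,dx=|P|_*(\R^2)$.
\end{definition}

We shall use the following consequence of the singular value decomposition. If $\|L\|\le1$, then
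\begin{equation}\label{alg}
\Xi:L=|\Xi|_*\iff \Xi=LA\ \text{ for some }A=A^T\ge0\text{ with }(I-L^TL)A=0 .
\end{equation}

\begin{lemma}\label{l:cal}
Every short map satisfies $\int f\cdot v\,dx\le\cE(f)$. Suppose that $v$ calibrates $P$. Then $P$ solves \eqref{rel}, and every solution $Q=\Xi|Q|_*$ has the following properties.

(a) $\limsup_{j\to\infty}\Xi:D(v*\varrho_{1/j})=1$ holds $|Q|_*$-a.e., where $\varrho$ is a radial mollifier.

(b) Let $O$ be an open set in which $v$ is smooth and the kernel of $N_v$ is spanned by a smooth unit field $e$. Then $O\cap\supp(Q-P)$ is a union of maximal integral curves of $e$ in $O$.
\end{lemma}

\begin{proof}
Put $v_j=v*\varrho_{1/j}$. By \eqref{weak}, $\int(1-\Xi:Dv_j)\,d|Q|_*=\cE(f)-\int f\cdot v_j\,dx$, and the integrand on the left is non-negative. This gives the first two claims, and Fatou's lemma gives (a).

By (a) and \eqref{alg}, in $O$ we have $Q-P=(Dv\,e)\otimes e\,\nu$ for a signed measure $\nu$. Test $\di(Q-P)=0$ with $\phi\,Dv\,e$, where $\phi\in C_c^\infty(O)$. Since $|Dv\,e|=1$, we get $\di(e\nu)=0$. Thus $\nu$ is invariant under the flow of $e$.
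\end{proof}

\begin{remark}
For $m\ge2$ and loads on the boundary, the answer to our question is negative for a simple reason. The map $v(z)=z^2/2$ on the unit disc has $\|Dv\|=|z|$. It calibrates $(Dv\,\tau)\otimes\tau\,\cH^1$ on the unit circle, where $\tau$ is the unit tangent. The corresponding load is $2z^2\cH^1$, and by (a) every optimal flux lives on the circle. This is why we consider distributed loads.
\end{remark}

\section{Existence of integrable solutions, when $m=2$}\label{s:two}

\begin{theorem}\label{t:two}
Let $f\in BV(\R^2;\R^2)$ have compact support and zero mean. Then the infimum in \eqref{flux} is attained. If $\supp f\subset\bar B_1$, there is a solution $P$ such that
\begin{equation}\label{main}
\int_U|P|_*\,dx\le\frac{C\,|Df|(\R^2)}{\log(1/|U|)}\qquad\text{whenever }0<|U|\le\tfrac12,
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

We identify both the plane and the target with $\C$. If $P_1,P_2$ are the columns of $P$, we put
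$$\omega=P_2\,dx-P_1\,dy=\alpha\,dz+\beta\,d\bar z.$$
Then $-\di P=f$ reads $d\omega=f\,dx\wedge dy$, and $|P|_*=2\max\{|\alpha|,|\beta|\}$. Before proving the theorem, we study an approximate problem.

\subsection{The minimal surface system on a sphere}

Let $X$ be a round sphere of curvature $K>0$, with area form $dS$. In a conformal chart its metric is $e^{2\varphi}|dz|^2$, where $\Delta\varphi=-Ke^{2\varphi}$. Fix $0<\ep\le\frac12$. For a complex $1$-form $\omega=\alpha\,dz+\beta\,d\bar z$ we set
$$
a=2e^{-\varphi}|\alpha|,\qquad b=2e^{-\varphi}|\beta|,\qquad\lambda=\frac{a^2-b^2}{\ep^2},
$$
$$
W=\Big(\frac{a^2+b^2}2+\frac{\ep^2}4(1+\lambda^2)\Big)^{1/2},\qquad p=\frac{1+\lambda}{2W},\qquad q=\frac{1-\lambda}{2W}.
$$
These quantities do not depend on the chart, and $\lambda,W,p,q$ are smooth functions of $\omega$. Direct computation gives
\begin{equation}\label{ids}
\begin{gathered}
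\partial_aW=pa,\qquad\partial_bW=qb,\qquad p+q=1/W,\\
a^2=W^2(1-\ep^2q^2),\qquad b^2=W^2(1-\ep^2p^2).
\end{gathered}
\end{equation}
In particular $W\ge\max\{a,b,\ep/2\}$ and $p,q\le1/\ep$.

We claim that the Hessian of $W$ with respect to $\omega$ is positive definite where $|\lambda|<1$, that is, where $p,q>0$. Indeed,
$$W=\tfrac\ep2\sqrt{(1+s_+^2)(1+s_-^2)},\qquad s_\pm=(a\pm b)/\ep.$$
The Hessian in $(s_+,s_-)$ has positive diagonal entries, and its determinant has the sign of $1-s_+^2s_-^2=1-\lambda^2$. The two angular directions contribute the eigenvalues $p$ and $q$.

The Euler--Lagrange system of $\int_XW\,dS$ with prescribed $d\omega$ is
\begin{equation}\label{sys}
d\omega=f\,dS,\qquad d(p\alpha\,dz-q\beta\,d\bar z)=0.
\end{equation}
Complex conjugation takes a solution with source $f$ to a solution with source $\bar f$, and it interchanges $p$ and $q$. So every estimate for $q$ holds for $p$ as well.

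In the next lemma we identify real $1$-forms with vector fields on $X$. We write $h(t)=t/\sqrt{1-\ep^2t^2}$.

\begin{lemma}\label{l:key}
Let $\omega$ be a smooth solution to \eqref{sys}. On the set $\{a\ne0\}$ there are a smooth vector field $V$ and a smooth symmetric tensor $M$ such that $\Theta=M\nabla q+h(q)V$ satisfies
\begin{equation}\label{key}
\di\Theta=-K,\qquad|V|=2|f|,\qquad|\di V-V\cdot\Theta|\le4|df|.
\end{equation}
Moreover,
\begin{equation}\label{M}
(1-\ep^2q^2)\,M\xi\cdot\xi=\frac{4|\xi\wedge\omega|^2+\ep^2|\xi|^2}{2W}.
\end{equation}
\end{lemma}

\begin{proof}
We compute in a chart and write vectors as complex numbers, so that $\nabla=2\partial_{\bar z}$ and $\di=2\operatorname{Re}\partial_z$. The system \eqref{sys} reads
$$\alpha_{\bar z}-\beta_z=-\tfrac i2fe^{2\varphi},\qquad(p\alpha)_{\bar z}+(q\beta)_z=0.$$
Hence
$$
((p+q)\alpha)_{\bar z}=\alpha q_{\bar z}-\beta q_z-\tfrac i2qfe^{2\varphi}.
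$$
By \eqref{ids}, $(p+q)\alpha=\frac12c\,e^{\varphi+i\theta}$, where $\theta=\arg\alpha$ and $c=\sqrt{1-\ep^2q^2}$. The essential point is that $c$ does not depend on $p$. Dividing by $(p+q)\alpha$, we obtain
$$
\Theta:=\nabla\varphi+i\nabla\theta=M\nabla q+h(q)V,
$$
where
$$
M\xi=\Big(W+\frac{\ep^2q}{c^2}\Big)\xi-W\frac\beta\alpha\bar\xi,\qquad V=-2ife^{\varphi-i\theta}.
$$
A change of chart adds a holomorphic function to $\varphi+i\theta$, so $\Theta$ and $V$ represent globally defined $1$-forms. In the chart we have
$$\di\Theta=\Delta\varphi,\qquad\di V=V\cdot\Theta+4\operatorname{Im}(f_ze^{\varphi-i\theta}).$$
Expressed in the metric of $X$, this is \eqref{key}.

To check \eqref{M} we may assume that $\varphi=0$ at the given point. Then
$$
|\xi\wedge\omega|^2=|\alpha\xi-\beta\bar\xi|^2=\tfrac14(a^2+b^2)|\xi|^2-2\operatorname{Re}(\bar\alpha\beta\bar\xi^2),
$$
$$
c^2M\xi\cdot\xi=W(1+\ep^2pq)|\xi|^2-\tfrac4W\operatorname{Re}(\bar\alpha\beta\bar\xi^2).
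$$
It remains to note that $W^2(1+\ep^2pq)=\frac12(a^2+b^2)+\frac12\ep^2$.
\end{proof}

On the set $\{0<q\le1\}$, formulas \eqref{ids} and \eqref{M} give
\begin{equation}\label{small}
a\neq0,\qquad0<h(q)\le2q,\qquad0<M\le6W\le6/q .
\end{equation}

\begin{proposition}\label{p:sphere}
For every $f\in C^\infty(X;\C)$ with $\int_Xf\,dS=0$, the system \eqref{sys} has a smooth solution with $p,q>0$.
\end{proposition}

\begin{proof}
We may assume $f\ne0$. Consider the set of $t\in[0,1]$ for which there is such a solution with source $tf$. It contains $0$, with $\omega=0$.

This set is open. Indeed, fix a smooth $\omega_1$ with $d\omega_1=f\,dS$ and write $\omega=t\omega_1+du$. The linearization of \eqref{sys} in $u$ is a self-adjoint system in divergence form whose coefficient is the positive definite Hessian of $W$. It is an isomorphism from $C^{2,1/2}$ modulo constants onto the functions in $C^{0,1/2}$ with zero mean. So the implicit function theorem applies, and the solutions it gives are smooth.

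To see that the set is closed, suppose that the minimum of $q$ is less than $1$. At a minimum point $\nabla q=0$, so \eqref{key} and \eqref{small} give
$$
-K\ge h(q)\di V\ge h(q)^2|V|^2-4h(q)|df|\ge-8q\|df\|_{L^\infty}.
$$
Thus $p,q\ge c_0:=\min\{1,K/(8\|df\|_{L^\infty})\}$. It follows that $W\le1/(2c_0)$ and $1-|\lambda|\ge\ep c_0$. Hence $\omega$ stays in a compact set, independent of $t$, on which the Hessian of $W$ is uniformly positive definite.

The first derivatives of $u$ therefore solve, locally, a linear system in divergence form with bounded, uniformly positive definite coefficients, and with the divergence of a bounded field on the right. In two dimensions this gives a uniform H\"older bound, by Morrey's theorem \cite{Mor}. Schauder estimates then bound all derivatives of $\omega$, and closedness follows.
\end{proof}

The bound $c_0$ degenerates as $K\to0$. The next one does not.

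\begin{lemma}\label{l:log}
Let $\omega$ be given by Proposition \ref{p:sphere}. For $L\ge1$ put
$$\ell=\min\{L,\ \log^+(1/p),\ \log^+(1/q)\}.$$
Then, with an absolute constant $C$,
$$
\int_X\frac{|d\ell\wedge\omega|^2}W\,dS\le C\big(\|f\|_{L^2(X)}^2+L\|df\|_{L^1(X)}\big).
$$
\end{lemma}

\begin{proof}
Write $\hat t=\max\{t,e^{-L}\}$. Let $g$ and $G$ be the continuous functions on $(0,\infty)$ which vanish on $[1,\infty)$ and satisfy
$$g'(t)=-\frac1{t\hat t},\qquad G'=g'h\qquad\text{on }(0,1).$$
Then $g\ge0$ and $0\le G(t)\le2+2\log(1/\hat t)$ on $(0,1)$. Set
$$I=\int_{\{q<1\}}\frac{M\nabla q\cdot\nabla q}{q\hat q}\,dS.$$
By \eqref{key}, $\int\nabla g(q)\cdot\Theta=K\int g(q)\ge0$. Therefore
$$
I\le\int\nabla G(q)\cdot V=-\int G(q)\di V\le\int G(q)\big(|V\cdot M\nabla q|+4|df|\big),
$$
where we dropped the non-positive term $-G(q)h(q)|V|^2$. By \eqref{small}, on $\{q<1\}$ we have
$$
G(q)|V\cdot M\nabla q|\le\frac{M\nabla q\cdot\nabla q}{2q\hat q}+3\hat q\,G(q)^2|V|^2,
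$$
and $\hat q\,G(q)^2\le C$. Hence $I\le C(\|f\|_{L^2}^2+L\|df\|_{L^1})$.

By \eqref{M}, $I$ bounds the integral of $|d\log q\wedge\omega|^2/W$ over $\{e^{-L}<q<1\}$. The same estimate holds for $p$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:two}}

By scaling we may assume that $\supp f\subset\bar B_1$ and $|Df|(\R^2)=1$. Then $\|f\|_{L^2}+\cE(f)\le C$.

\emph{Step 1.} For $j\ge2$ let $X_j=\C\cup\{\infty\}$ be the sphere of radius $j$, with $e^{\varphi}=(1+|z|^2/(4j^2))^{-1}$. Let $\ep=j^{-3}$ and $f^j=f*\varrho_{1/j}$. Proposition \ref{p:sphere}, with source $f^je^{-2\varphi}$, gives a form $\omega$ with $d\omega=f^j\,dx\wedge dy$. The two norms of this source which appear in Lemma \ref{l:log} are bounded by an absolute constant.

Let $P^j$ be the flux corresponding to $\omega$ and let $\mu_j=W\,dS$. Then $-\di P^j=f^j$ and $|P^j|_*\,dx\le e^{-\varphi}\mu_j$.

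Since $X_j$ is simply connected, \eqref{sys} gives $v:X_j\to\C$ with $v(0)=0$ and $dv=-2i(p\alpha\,dz-q\beta\,d\bar z)$. By \eqref{ids}, in the metric of $X_j$,
\begin{equation}\label{v}
\|Dv\|=pa+qb\le1,\qquad-d\bar v\wedge\omega=(pa^2+qb^2)\,dS=(1-\ep^2pq)\,\mu_j.
\end{equation}
As $e^\varphi\le1$, the map $v$ is short in the Euclidean metric as well.

\emph{Step 2.} We pass to the limit. We have $\ep^2pqW\le\ep^2(p+q)/4\le\ep/2$. So Stokes' theorem and Lemma \ref{l:cal}, applied to $v*\varrho_{1/j}$, give
$$
\mu_j(X_j)\le\int f^j\cdot v\,dx+2\pi\ep j^2\le\cE(f)+2\pi/j .
$$
Along a subsequence, $\mu_j\rightharpoonup\mu$ and $P^j\rightharpoonup P$ locally on $\R^2$. The limit $P$ is admissible, $|P|_*\le\mu$, and $\mu(\R^2)\le\cE(f)$. Thus $P$ solves \eqref{rel} and $|P|_*=\mu$. By Proposition \ref{p:rel}(b), $\mu(B_2)=\cE(f)$. Consequently
\begin{equation}\label{tight}
\mu_j(X_j\setminus B_2)\to0 .
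\end{equation}

\emph{Step 3.} Fix $L\ge1$ and let $\ell$ be as in Lemma \ref{l:log}. Where $\ell>0$ we have $\ep^2pq\le\frac14$. Since $p+q=1/W$, we also have $\ell\le\log^+(2W)$, and $\ell=L$ on $\{W\ge e^L\}$. In particular $\int\ell^4\,dS\le C\mu_j(X_j)\le C$.

Take $\chi\in C_c^\infty(B_3;[0,1])$ equal to $1$ on $B_2$. Using \eqref{v}, Stokes' theorem and the bound $|v|\le3$ on $B_3$, we obtain
\begin{align*}
\frac34\int\chi\ell^2\,d\mu_j&\le\Big|\int\bar v\,d(\chi\ell^2\omega)\Big|\\
&\le C\int\chi\ell\,|d\ell\wedge\omega|\,dS+C\int\ell^2|f^j|\,dS+CL^2\mu_j(X_j\setminus B_2).
\end{align*}
By Lemma \ref{l:log}, the first term on the right is at most $C(L\int\chi\ell^2d\mu_j)^{1/2}$. The second is at most $C$, by the Cauchy--Schwarz inequality. The third tends to zero, by \eqref{tight}. So $\limsup_j\int\chi\ell^2d\mu_j\le CL$, and
$$
\limsup_{j\to\infty}\mu_j(\{W\ge e^L\})\le C/L .
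$$

\emph{Step 4.} For every open $U\subset\R^2$ we now have
$$\mu(U)\le\liminf_{j\to\infty}\mu_j(U)\le e^L|U|+C/L.$$
By outer regularity, the resulting bound on $\mu(U)$ holds for all Borel sets. Since $L$ is arbitrary, $\mu$ is absolutely continuous. The choice $L=\max\{1,\frac12\log(1/|U|)\}$ gives \eqref{main}. \qed

\begin{remark}
The theorem cannot hold for every solution to \eqref{rel}. The identity map calibrates all symmetric non-negative fluxes. Take one which is smooth, compactly supported and equal to $I$ on $B_2$, and add $\frac14\cof D^2(1-|x|^2)^+$. This gives a second solution for the same smooth load, and it charges the unit circle.
\end{remark}

\section{Concentration on a segment, when $m\ge3$}\label{s:three}

From now on, points of the plane are written $(x,y)$, and $e_1,e_2,\dots$ are the standard basis vectors.

\begin{theorem}\label{t:three}
Let $m\ge3$ and let $c\in C_c^\infty(-1,1)$ be non-negative. There is $f\in C_c^\infty(\R^2;\R^m)$ with zero mean such that \eqref{rel} has exactly one solution, and the singular part of this solution is
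$$c(y)\,e_2\otimes e_2\ \cH^1|_{\{x=0\}}.$$
\end{theorem}

One may think of the calibration as an inextensible sheet in $\R^3$ under a normal load. The sheet is taut along one family of curves. Across these curves it is slack, except on the line $x=0$. The curves have a corner on this line, and the segment carries the resulting force.

We call a smooth function \emph{flat} if it vanishes to infinite order on $\{x=0\}$. We shall also use the following identity. In coordinates $(x,t)$ given by $y=Y(x,t)$ with $Y_t>0$, every vector-valued function $F(x,t)$ satisfies
\begin{equation}\label{lagr}
\di\big(F\otimes(1,Y_x)/Y_t\big)=F_x/Y_t .
\end{equation}

\begin{lemma}\label{l:sheet}
Let $g\in C^\infty(\R)$ and $a(y)=10-y^2$. On some rectangle $\cR=[-x_0,x_0]\times[-2,2]$ there are smooth maps $v:\cR\to\R^3$ and $P:\cR\to\R^{3\times2}$ with the following properties.

(i) $N_v\ge0$ and $P:Dv=|P|_*$. For $x\ne0$, the kernel of $N_v$ is spanned by a field $(1,\kappa)$ which is smooth on $\cR$.

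(ii) $\di P-e_3$ is flat.

(iii) On $\{x=0\}$ we have $v=ye_2$, $v_x=e_1$ and $Pe_1=(a,g,0)$.

(iv) The Taylor series of $P$ at $(0,y)$ depends only on the germ of $g$ at $y$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Consider the following Cauchy problem for scalar functions $Y,G$ and $\R^3$-valued functions $V,F$ of $(x,t)$, where $|t|\le3$:
\begin{equation}\label{ck}
Y_x=\frac GH,\qquad V_x=\frac FH,\qquad G_x=\partial_tV_3,\qquad F_x=Y_t\,e_3 .
\end{equation}
Here $H=\sqrt{|F|^2-G^2}$, and at $x=0$ we prescribe
$$Y=t,\qquad V=te_2,\qquad G=g(t),\qquad F=(a(t),g(t),0).$$
Initially $H=a>0$. So the equations determine all $x$-derivatives at $x=0$ as smooth functions of $t$, which depend locally on $g$. By Borel's lemma there are smooth functions which have these data and satisfy \eqref{ck} up to flat errors. In this step we compute modulo flat functions.

Define $\hat v$ by $\hat v(x,Y(x,t))=V(x,t)$. As a quadratic form,
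$$N_{\hat v}=dx^2+dY^2-|dV|^2.$$
Its $xx$-entry is $1+(G^2-|F|^2)/H^2=0$. Its $xt$-entry is $(GY_t-F\cdot V_t)/H$. This is zero too, because it vanishes at $x=0$ and
$$
(GY_t-F\cdot V_t)_x=G(G/H)_t-F\cdot(F/H)_t=\frac H2\,\partial_t\frac{G^2-|F|^2}{H^2}=0 .
$$
Thus $N_{\hat v}=\gamma\,dt^2$, where $\gamma=Y_t^2-|V_t|^2$.

We now expand $\gamma$. Put $k=1/a$. We have $F_1=a$, $F_2=g$ and $F_3=x+O(x^2)$. Then \eqref{ck} gives, in turn,
$$
V_3=\tfrac12kx^2+O(x^3),\qquad G-g=\tfrac16k'x^3+O(x^4),\qquad H=a+O(x^2),
$$
$$
Y-V_2=\tfrac1{24}kk'x^4+O(x^5),\qquad V_1=x+O(x^3).
$$
These expansions may be differentiated in $t$. Therefore
$$
\gamma=\Big(\frac{(kk')'}{12}-\frac{k'^2}4\Big)x^4+O(x^5)=-\frac{a''}{12a^3}\,x^4+O(x^5).
$$
Since $a''<0$, we have $\gamma=x^4\gamma_0$ with $\gamma_0$ smooth and positive for small $|x|$.

\emph{Step 2.} We now remove the flat errors from the condition $\det N_v=0$. We look for $v=\hat v+we_1$ with $w$ flat, and write $w_x=x^4\xi$, $w_t=x^4\zeta$. The entries of $x^{-4}N_v$ in the coordinates $(x,t)$ are
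\begin{align*}
n_{11}&=r_1-2\xi\,\partial_xV_1-x^4\xi^2,\\
n_{12}&=r_2-\zeta\,\partial_xV_1-\xi\,\partial_tV_1-x^4\xi\zeta,\\
n_{22}&=\gamma_0-2\zeta\,\partial_tV_1-x^4\zeta^2,
\end{align*}
where $r_1,r_2$ are flat. At $x=\xi=\zeta=0$ the determinant vanishes, and its derivative in $\xi$ is $-2\gamma_0\ne0$. So near these points $\det(n_{ij})=0$ is equivalent to $\xi=\Lambda(x,t,\zeta)$, with $\Lambda$ smooth. The formulas above show that $\Lambda$, $\Lambda_t$ and $\Lambda_\zeta$ are flat when $\zeta=0$.

We have to solve $w_x=x^4\Lambda(x,t,w_t/x^4)$. The characteristic equations are
$$t'=-\Lambda_\zeta,\qquad(x^4\zeta)'=x^4\Lambda_t.$$
For $T(s)=t(sx)$ and $Z(s)=\zeta(sx)$, $0\le s\le1$, we write them as
$$
T(s)=t_0-x\int_0^s\Lambda_\zeta\,d\sigma,\qquad Z(s)=x\int_0^s(\sigma/s)^4\Lambda_t\,d\sigma,
$$
with integrands evaluated at $(\sigma x,T(\sigma),Z(\sigma))$. For small $|x|$ this is a contraction near $(t_0,0)$ in $C([0,1];\R^2)$. Its fixed point depends smoothly on $(x,t_0)$. The pair $(t_0,0)$ is a fixed point up to a flat error, so $t-t_0$ and $\zeta$ are flat.

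In particular, we may regard $\zeta$ as a flat function of $(x,t)$. It satisfies $(x^4\zeta)_x=\partial_t[x^4\Lambda(x,t,\zeta)]$. So the form $x^4(\Lambda\,dx+\zeta\,dt)$ is closed. Its primitive $w$ which vanishes on $\{x=0\}$ is the required flat solution.

\emph{Step 3.} Since $n_{22}>0$ and $\det(n_{ij})=0$, we have $N_v\ge0$. For $x\ne0$ the kernel is spanned by $\partial_x-(n_{12}/n_{22})\partial_t$. In the coordinates $(x,y)$ this is a field $e=(1,\kappa)$ with $\kappa-Y_x$ flat. We set
$$P=(H/Y_t)\,(Dv\,e)\otimes e.$$
Then (i) holds by \eqref{alg}. Up to a flat error, $P=F\otimes(1,Y_x)/Y_t$. Now (ii) follows from \eqref{lagr} and \eqref{ck}, while (iii) and (iv) follow from the Cauchy data.
\end{proof}

\subsection{Proof of Theorem \ref{t:three}}

We regard $\R^3$ as a subspace of $\R^m$. Apply Lemma \ref{l:sheet} with $g=0$ and with $g=-c'$, on a common rectangle $\cR$. Let $(v,\tilde P)$ be the first pair for $x<0$ and the second pair for $x>0$. By (i) and (iii), $v$ is short and of class $C^1$ on $\cR$. We extend it to $\R^2$ by composing it with the nearest point projection onto $\cR$. Put
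$$
P_0=\tilde P+c(y)\,e_2\otimes e_2\ \cH^1|_{\{x=0\}}.
$$
The jump of $\tilde Pe_1$ across $\{x=0\}$ is $-c'e_2$, and it cancels the divergence of the second term. So by (ii), $\di P_0$ is smooth in the interior of $\cR$. By (iv), $P_0$ itself is smooth outside $\{0\}\times\supp c$.

Take a smooth $\chi\ge0$ which is supported in the interior of $\cR$ and equals $1$ near $\{0\}\times\supp c$. Let $P=\chi P_0$. Then
$$f:=-\di P=-\chi\di P_0-P_0\nabla\chi$$
is smooth, has compact support and has zero mean. By (i), and because $v_y=e_2$ on $\{x=0\}$, the map $v$ calibrates $P$.

Let $Q$ be any solution. By Proposition \ref{p:rel}(b), $Q-P$ is supported in the interior of $\cR$. Every integral curve of $(1,\kappa)$, followed away from $\{x=0\}$, reaches $\partial\cR$. So Lemma \ref{l:cal}(b) shows that $Q-P$ is supported on $\{x=0\}$.

A divergence-free measure with compact support on this line is zero. Indeed, the test functions $x\phi(y)$ show that its first column vanishes, and then the test functions $\phi(y)$ show that the second one does. Hence $Q=P$. \qed

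\subsection{Consequences for FMD}

We combine Proposition \ref{p:rel}(c), Theorems \ref{t:two} and \ref{t:three}, and the known case $m=1$.

\begin{corollary}
Problem \eqref{fmd} has a solution $A\in L^1$ for every smooth, compactly supported $f$ with zero mean if and only if $m\le2$. For $m=2$ it suffices that $f\in BV$. For $m\ge3$ there are smooth loads for which every optimal design has positive mass on a segment.
\end{corollary}

\section{Two examples with $m=2$: smooth data, H\"older data}\label{s:ex}

\subsection{Smooth data}

We first show that the rate in \eqref{main} is optimal.

\begin{theorem}\label{t:log}
There are $f\in C_c^\infty(\R^2;\R^2)$ with zero mean and $c>0$ such that every solution $Q$ to \eqref{rel} satisfies
$$
|Q|_*\big([-\tfrac14,\tfrac14]\times[-r,r]\big)\ge\frac c{\log(1/r)}
$$
for all small $r>0$. In particular, no solution belongs to $L^p$ for any $p>1$.
\end{theorem}

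The calibration will be the fold $v(x,y)=(x,|y|)$, and the flux lines will solve a heat equation. Fix $S\in C_c^\infty(-1,1)$ with $S\ge0$ and $S=1$ on $[-\frac12,\frac12]$.

\begin{lemma}\label{l:heat}
There is a smooth solution $Y$ to $Y_{xx}=S(x)Y_t$ on $[-2,2]\times(0,\infty)$ with $Y_t>0$, which tends uniformly to $0$ as $t\to0$ and to $\infty$ as $t\to\infty$. For small $t$ it satisfies $|\partial_t^jY|\le C_jt^{-j}$ for all $j\ge0$, and
$$
Y_t\ge\frac c{t\log^2t}\quad\text{if }|x|\ge\tfrac32,\qquad\quad Y\le Ce^{-1/(64t)}\quad\text{if }|x|\le\tfrac14 .
$$
\end{lemma}

\begin{proof}
Let $B_s$ be the Brownian motion with generator $d^2/dx^2$ started at $x$. Let $\tau_x$ be the integral of $S(B_s)$ up to the exit time from $(-2,2)$. By the Feynman--Kac formula, for $\lambda>0$ the function $k(x,\lambda)=\mathbb E\,e^{-\lambda\tau_x}$ solves
$$k_{xx}=\lambda Sk,\qquad k(\pm2)=1.$$
Fix a smooth $k_0$ with $k_0(\pm2)=1$ and $k_0=0$ on $[-1,1]$. Testing the equation with $\overline{k-k_0}$ gives $\|(k-k_0)_x\|_{L^2}\le\sqrt2\|k_0'\|_{L^2}$ whenever $|\arg\lambda|\le3\pi/4$. So $k$ extends to a bounded holomorphic function of $\lambda$ in this sector.

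Let $g(t)=\int_0^1t^s/\Gamma(1+s)\,ds$ for $t>0$ and $g(t)=0$ for $t\le0$. This function is continuous. On $(0,\infty)$ it is increasing, concave and unbounded, and $g'(t)\ge c/(t\log^2t)$ for small $t$. Its Laplace transform is $\hat g(\lambda)=\int_0^1\lambda^{-1-s}ds$. We define
$$
Y(x,t)=\mathbb E\,g(t-\tau_x)=\frac1{2\pi i}\int e^{\lambda t}k(x,\lambda)\hat g(\lambda)\,d\lambda,
$$
where the contour is the boundary of $\{|\arg\lambda|\le3\pi/4,\ |\lambda|\ge1/t\}$. The second formula shows that $Y$ is smooth, is analytic in $t$, solves the equation and obeys the bounds on $\partial_t^jY$.

The first formula gives the two limits and the inequality $Y_t\ge g'(t)\,\mathbb P(\tau_x<t)$. This probability is positive, since otherwise $Y(x,\cdot)$ would vanish identically, by analyticity. For $|x|\ge\frac32$ we have $\mathbb P(\tau_x=0)\ge\frac12$, which gives the lower bound on $Y_t$.

Finally, for $|x|\le\frac14$, $t\le1$ and $\lambda>0$,
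$$
Y(x,t)\le g(1)e^{\lambda t}k(x,\lambda)\le g(1)e^{\lambda t}\frac{\cosh(\sqrt\lambda\,x)}{\cosh(\sqrt\lambda/2)}\le Ce^{\lambda t-\sqrt\lambda/4}.
$$
We take $\lambda=(8t)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:log}]
\emph{Step 1.} Take a non-negative $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-\frac32,\frac32]$. Take a smooth $\vartheta\ge0$ equal to $1$ for $t\le1$ and to $0$ for $t\ge2$. At the point $(x,Y(x,t))$ we set
$$
\sigma=\chi(x)\vartheta(t)\frac{(1,Y_x)\otimes(1,Y_x)}{Y_t},\qquad f=-\vartheta(t)\Big(\chi'(x)\frac{(1,Y_x)}{Y_t}+S(x)e_2\Big).
$$
We extend $\sigma$ by zero to $\R^2$. We extend $f$ by zero to the upper half-plane and then evenly in $y$. The function $Y$ is convex in $x$, so $Y_x$ is bounded where $\chi\vartheta\ne0$. Thus $\sigma\in L^1$. Integration by parts along each curve $t=\mathrm{const}$ gives $-\di\sigma=f\mathbf 1_{\{y>0\}}$ in $\R^2$.

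We check that $f$ is smooth across $\{y=0\}$. Near this line the second term is $-S(x)e_2$. The first term lives in $\{|x|\ge\frac32\}$, where $Y$ is affine in $x$. The Cartesian derivatives are $(tY_t)^{-1}t\partial_t$ and $\partial_x-Y_x(tY_t)^{-1}t\partial_t$. So by Lemma \ref{l:heat}, each derivative of the first term is $O(t|\log t|^N)$ for some $N$, and tends to zero as $y\to0$.

For a flux $Q$ let $Q^r(x,y)=Q(x,-y)\diag(1,-1)$. The flux $\sigma+\sigma^r$ is admissible, and $v=(x,|y|)$ calibrates it.

\emph{Step 2.} Let $Q$ be any solution. Replacing $Q$ by the solution $(Q+Q^r)/2$ does not increase the mass of symmetric sets, so we may assume $Q=Q^r$. By Lemma \ref{l:cal}(a) and \eqref{alg}, $Q$ is symmetric and non-negative on $\{y>0\}$. On $\{y=0\}$ it is a non-negative multiple of $e_1\otimes e_1$. Put
$$\tilde\sigma=Q|_{\{y>0\}}+\tfrac12Q|_{\{y=0\}}.$$
Using mollifications of $\phi(x,|y|)$ in \eqref{weak}, we get $-\di\tilde\sigma=f\mathbf 1_{\{y>0\}}$.

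Thus $\tilde\sigma-\sigma$ is symmetric, divergence-free and supported in a compact rectangle contained in $(-2,2)\times[0,\infty)$. Hence it equals $\cof D^2\psi$ for a function $\psi$ supported in the same rectangle. A function on the plane whose Hessian is a measure is continuous, see \cite{Dem}, so $\psi$ is continuous.

Let $\Psi(x,t)=\psi(x,Y(x,t))$ for $t>0$ and $\Psi=0$ for $t\le0$. This function is continuous and has compact support in $(-2,2)\times\R$. Since $\sigma$ annihilates the vector $(-Y_x,1)$ and $\tilde\sigma\ge0$, for $t>0$ we have
$$
\Psi_{xx}-S\Psi_t=D^2\psi\,(1,Y_x)\cdot(1,Y_x)\ge0
$$
in the sense of measures. Integrating in $x$, we see that $\int S\Psi\,dx$ is non-increasing in $t$. It vanishes at $t=0$ and for large $t$, so the measure above is zero.

By continuity, $\Psi_{xx}=S\Psi_t$ holds across $t=0$ as well. The Fourier transform of $\Psi$ in $t$ then solves a linear ordinary differential equation in $x$ and has compact support in $x$. So $\Psi=0$ and $\tilde\sigma=\sigma$.

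\emph{Step 3.} Define $t_r$ by $Ce^{-1/(64t_r)}=r$. The set $\{|x|\le\frac14,\ 0<t<t_r\}$ lies in $[-\frac14,\frac14]\times[0,r]$, and the integral of $\tr\sigma$ over it is at least $t_r/2$. This gives the lower bound. The last claim follows from H\"older's inequality.
\end{proof}

\subsection{H\"older data}

Theorem \ref{t:two} covers Lipschitz loads. We now show that no smaller H\"older exponent is enough.

\begin{theorem}\label{t:holder}
There is $f:\R^2\to\R^2$ with compact support and zero mean, which belongs to $C^{0,\alpha}$ for every $\alpha<1$, and for which \eqref{rel} has exactly one solution. In the strip $\{|x|\le1\}$ this solution equals $e_1\otimes e_1\,dx\,d\mu(y)$, where $\mu$ is a singular probability measure.
\end{theorem}

By a \emph{parallel state} $(\varphi,\rho)$ we mean a pair of the form
$$v=(x+\mathrm{const},\varphi(y)),\qquad P=\rho(y)\,e_1\otimes e_1.$$
Here $\rho$ is a smooth, compactly supported probability density, all derivatives of $\varphi$ are bounded, and $\sup|\varphi'|<1$. The next lemma concentrates a parallel state by means of a small load.

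\begin{lemma}\label{l:lens}
Let $(\varphi,\rho)$ be a parallel state, let $J$ be a bounded open interval, and let $\delta>0$. There is a constant $C$ such that for all small $\ep>0$ there are smooth $v,P$ on $\R^2$ with the following properties.

(i) For $x$ to the left of $J$, $(v,P)$ is the state $(\varphi,\rho)$. For $x$ to the right of $J$, it is a parallel state $(\tilde\varphi,\tilde\rho)$.

(ii) $N_v\ge0$, the kernel of $N_v$ is spanned by a smooth field $e=(1,\ep\kappa)$ with $|\kappa|\le C$, and $P:Dv=|P|_*$.

(iii) $|v-(x,\varphi)|\le C\ep$ and $|Dv-\diag(1,\varphi')|\le\delta$.

(iv) $|\di P|\le C\ep$ and $|\nabla\di P|\le C$.

(v) $P$ is supported on the flow lines of $e$ which start in $\supp\rho$, and this flow carries $\rho\,dy$ to $\tilde\rho\,dy$. There is an open set $U\subset\R$ with $|U|<\delta$ and $\int_U\tilde\rho>1-\delta$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We write $\partial=\ep\partial_y$ and look for
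$$v=(x-\ep^2w,\ \varphi(y)+\ep\psi),$$
with $w=\psi=0$ to the left of $J$. Put $\lambda=\varphi'+\partial\psi$. The equation $\det N_v=0$ reads
\begin{equation}\label{hj}
(2w_x-\ep^2w_x^2-\psi_x^2)\big(1-\lambda^2-\ep^2(\partial w)^2\big)=\big(\lambda\psi_x-(1-\ep^2w_x)\partial w\big)^2 .
\end{equation}
If it holds and the second factor on the left is positive, then $N_v\ge0$. The kernel is then spanned by $(1,\ep\kappa)$, where
$$
\kappa=\frac{\lambda\psi_x-(1-\ep^2w_x)\partial w}{1-\lambda^2-\ep^2(\partial w)^2}.
$$
We shall prescribe $w$ and solve \eqref{hj} for $\psi$.

We choose small parameters $\delta_1$, $\eta$, $\ep$, in this order. Let $\Psi$ be a smooth $1$-periodic function with $1+\Psi''\ge\delta_1$, where equality holds on an open interval of length $1-\delta_1$. Split $J$ into a left half $J_1$ and a right half $J_2$. Take non-negative $c_i\in C_c^\infty(J_i)$ with integral $1$, and $b\in C_c^\infty(\{c_1>0\})$ with $\int b'/c_1=1$. Put
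$$c=c_1+c_2/\eta,\qquad r(x)=\int_{-\infty}^xc,\qquad k(\lambda)=\frac\lambda{\sqrt{1-\lambda^2}}.$$
Define $w_0(x)$ by $1-\ep^2w_0'=\sqrt{1-\ep^2c^2}$, and let
$$
w=w_0(x)+\eta\,b(x)\,(1-\varphi'^2)\,\Psi\big(y/\ep-r(x)k(\varphi')\big).
$$
Where $w=w_0$, we select the root $\psi_x=c\sqrt{1-\lambda^2}$ of \eqref{hj}. On $\supp b$ this root is simple, so it continues smoothly for small $\eta$. Thus \eqref{hj} becomes a Hamilton--Jacobi equation for $\psi$, with $x$ as time.

\emph{Step 2.} We solve it on $J_1$. Fix $y_0$, and write $y=y_0+\ep\zeta$ and $\lambda_0=\varphi'(y_0)$. On bounded sets of $\zeta$, and uniformly in $y_0$, the Hamiltonian differs by $O(\ep)$ in every $C^N$ from that of
$$
2w_x(1-\lambda^2)-\psi_x^2+2\lambda\psi_xw_\zeta-w_\zeta^2=0,\qquad\lambda=\lambda_0+\psi_\zeta .
$$
In this equation $w=w_0+\eta w^1$, where $2w_0'=c^2$ and
$$w^1=b\,(1-\lambda_0^2)\,\Psi\big(y_0/\ep+\zeta-rk(\lambda_0)\big).$$
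For $\eta=0$ the solution is $r\sqrt{1-\lambda_0^2}$, and the characteristics are translates of one another. Hence, for small $\eta$ and $\ep$, the method of characteristics gives a smooth solution to \eqref{hj} on $J_1\times\R$. On bounded sets of $\zeta$, and in every $C^N$, it satisfies
$$\psi=r\sqrt{1-\lambda_0^2}+\eta\psi^1+O(\eta^2+\ep).$$
The function $\psi^1$ solves the linearized equation
$$
c\,\mathcal D\psi^1=\sqrt{1-\lambda_0^2}\ \mathcal Dw^1,\qquad\mathcal D=\partial_x+c\,k(\lambda_0)\partial_\zeta ,
$$
and $\mathcal D\psi^1=0$ outside $\supp b$. The operator $\mathcal D$ annihilates the argument of $\Psi$, and $\int b'/c_1=1$. So at the right end of $J_1$ we have $\lambda=\varphi'+O(\eta+\ep)$ and
\begin{equation}\label{wig}
\partial\lambda=\eta(1-\varphi'^2)^{3/2}\,\Psi''\big(y/\ep-k(\varphi')\big)+O(\eta^2+\ep).
\end{equation}
Also, the flow of $e$ across $J_1$ has derivative $1+O(\eta+\ep)$ in $y$.

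\emph{Step 3.} On $J_2$ we have $w=w_0$. So $\kappa=c\,k(\lambda)$ and $\lambda_x+\kappa\,\partial\lambda=0$. Thus $\lambda$ is constant along the flow of $e$, and this flow is
$$y\mapsto y+s\,\ep\,k(\lambda)/\eta,\qquad s=\int_{-\infty}^xc_2\in[0,1].$$
Since $k'(\lambda)=(1-\lambda^2)^{-3/2}$, \eqref{wig} shows that its derivative in $y$ is
\begin{equation}\label{jac}
1+s\,\Psi''\big(y/\ep-k(\varphi')\big)+O(\eta+\ep/\eta).
\end{equation}
We choose $\eta$ and then $\ep$ so small that the error is less than $\delta_1/2$. Then the characteristics do not cross, and the solution stays smooth. All its derivatives with respect to $\partial_x$ and $\partial$ are bounded independently of $\ep$. If $\eta$ and then $\ep$ are small enough, (iii) holds.

Extend $\rho$ by solving $\di(\rho e)=0$, and put $P=\rho\,(Dv\,e)\otimes e$. This gives (i), (ii) and the first part of (v). We have $\di P=\rho\,(\partial_x+\kappa\partial)(Dv\,e)$, where
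$$Dv\,e=e_1+\ep\big(-\ep w_x-\ep\kappa\,\partial w,\ \psi_x+\lambda\kappa\big).$$
This gives (iv).

Finally, at the right end of $J_1$, consider the points of a fixed bounded neighbourhood of $\supp\rho$ for which $y/\ep-k(\varphi')$ lies, modulo $1$, in the interval where $1+\Psi''=\delta_1$. They form an open set which carries mass at least $1-\delta_1-O(\eta)-o(1)$ as $\ep\to0$. By \eqref{jac}, its image $U$ under the flow has measure at most $C_\rho\delta_1$, where $C_\rho$ depends only on $\supp\rho$. For small $\delta_1$ this proves (v).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:holder}]
Choose disjoint intervals $J^1,J^2,\dots$ in $(-2,-1)$, ordered from left to right and accumulating at $-1$. Start from a parallel state with $\varphi_0=0$. Apply Lemma \ref{l:lens} on these intervals in turn, with $\delta=2^{-j-2}$ on $J^j$. We obtain states $(\varphi_j,\rho_j)$ with $|\varphi_j'|\le\frac14$, and open sets $U_j$.

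By (iv), the load added in the $j$-th step has $C^{0,1-1/j}$ norm at most $C_j\ep_j^{1/j}$. We choose $\ep_j$ so small that this norm and $C_j\ep_j$ are less than $2^{-j}$. We also choose a compact set $K_j\subset U_j$ with $\int_{K_j}\rho_j>1-2^{-j}$. We require that all later flows together move points vertically by less than half the distance from $K_j$ to $\partial U_j$. Then $\rho_j\,dy$ converges weakly to a probability measure $\mu$ with $\mu(U_j)\ge1-2^{-j}$. Since $|U_j|<2^{-j}$, the measure $\mu$ is singular.

After $j$ steps, add a constant to $v$ so that its first component is $x$ for $x\ge-1$. Then redefine the pair for $x>0$ by reflection,
$$v(x,y)=Rv(-x,y),\qquad P(x,y)=RP(-x,y)R,\qquad R=\diag(-1,1).$$
Multiply $P$ by a fixed non-negative function in $C_c^\infty(\R)$ of the variable $x$, equal to $1$ on $[-2,2]$. This gives a smooth, compactly supported flux $P^j$, calibrated by a short map $v^j$.

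As $j\to\infty$, the loads $-\di P^j$ converge to some $f$ in every $C^{0,\alpha}$ with $\alpha<1$. The maps $v^j$ converge uniformly to a short map $v$, and $P^j\rightharpoonup P$. All supports lie in a fixed compact set. By lower semicontinuity, $v$ calibrates $P$. In $\{|x|\le1\}$, $P$ has the required form.

Let $Q$ be any solution. In $\{|x|>1\}$ the map $v$ is smooth, and all integral curves of $e$ are unbounded. By Lemma \ref{l:cal}(b) and Proposition \ref{p:rel}(b), $Q=P$ there.

At points of $\{|x|\le1\}$, property (iii) shows that all limit points of $D(v*\varrho_{1/j})$ have the form $\diag(1,\lambda)$ with $|\lambda|\le\frac14$. By Lemma \ref{l:cal}(a) and \eqref{alg}, we have $Q-P=e_1\otimes e_1\,\nu$ for a compactly supported signed measure $\nu$. The equation $\di(Q-P)=0$ says that $\partial_x\nu=0$. Hence $\nu=0$.
\end{proof}

\end{document}
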